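\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Half-turns, a hexagon, and a theorem of Markovic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We simplify the Chen--Salter proof that the mapping class group of a closed surface of genus $g\ge2$ does not lift to the homeomorphism group. One argument treats every genus, with no induction on subsurfaces. It rests on the observation that the pointed mapping class group is generated by the centralizer of a suitable involution and a single Dehn twist. It also proves the theorems of Chen and Salter on actions on the plane and on generation by two centralizers.
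\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof, uniform in the genus, that mapping class groups cannot be realized by homeomorphisms.

Write $\Sigma_g$ for the closed oriented surface of genus $g$, and let
\[
p_g:\Homeo_+(\Sigma_g)\to\Mod(\Sigma_g)
\]
send an orientation-preserving homeomorphism to its isotopy class. Thurston asked whether this homomorphism splits; see \cite{MT} for the history of the question. Markovic \cite{Mark} showed that it does not when $g>5$, and Markovic--\v{S}ari\'c \cite{MS} extended this to $g\ge2$. Their proofs are dynamical. Chen \cite{Chen} found an argument based on an element of order $6$, which for $g>2$ still uses Markovic's theory of minimal decompositions. Chen and Salter \cite{CS} then gave an elementary proof in every genus, and it is their proof that we simplify.

\begin{thm}[Markovic, Markovic--\v{S}ari\'c]\label{thm:section}
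If $g\ge2$, then $p_g$ does not split.
\end{thm}

As in \cite{CS}, this follows from a fixed point theorem. Let $\Sigma_{g,1}$ be $\Sigma_g$ with a marked point $x$. Its mapping class group $\Mod(\Sigma_{g,1})$ is defined using homeomorphisms and isotopies that fix $x$.

\begin{thm}[Chen--Salter]\label{thm:plane}
Let $g\ge2$. For every homomorphism $\rho:\Mod(\Sigma_{g,1})\to\Homeo(\R^2)$, some point of $\R^2$ is fixed by the whole image of $\rho$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:section} from Theorem \ref{thm:plane}]
Identify $\pi=\pi_1(\Sigma_g,x)$ with the deck group of the universal cover $\R^2\to\Sigma_g$. Each lift of a homeomorphism $h$ of $\Sigma_g$ acts on $\pi$ by conjugation. Since $\pi$ has trivial center, every automorphism in the outer class determined by $h$ comes from exactly one lift.

Suppose that $s$ is a splitting of $p_g$. For $\phi\in\Mod(\Sigma_{g,1})$ with image $\bar\phi\in\Mod(\Sigma_g)$, let $\rho(\phi)$ be the lift of $s(\bar\phi)$ that induces $\phi_*$ on $\pi$. By uniqueness, $\rho$ is a homomorphism. If $\phi$ pushes $x$ around an essential loop, then $\bar\phi=1$ and $\phi_*$ is a nontrivial inner automorphism. So $\rho(\phi)$ is a nontrivial deck transformation. It has no fixed point, contrary to Theorem \ref{thm:plane}.
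\end{proof}

The substance of the proof is the following generation theorem, in which $C(f)$ is the centralizer of $f$ in $\Mod(\Sigma_{g,1})$. It is \cite[Theorem 1.5]{CS}, except that the last assertion is obtained there only for $g\neq3$.

\begin{thm}\label{thm:main}
For every $g\ge2$, the group $\Mod(\Sigma_{g,1})$ contains an element $\alpha$ of order $6$ such that $C(\alpha^2)$ and $C(\alpha^3)$ together generate $\Mod(\Sigma_{g,1})$. Moreover, $\alpha^3$ is not a hyperelliptic involution.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:plane} from Theorem \ref{thm:main}]
By the theorem of Brouwer, Ker\'ekj\'art\'o and Eilenberg, a finite-order homeomorphism of $\R^2$ is conjugate to a rotation or a reflection \cite[Section 4]{CK}. If $\rho(\alpha)$ has order $6$, it is therefore conjugate to a rotation, whose center $O$ is the only fixed point of $\rho(\alpha^2)$ and the only fixed point of $\rho(\alpha^3)$. Both centralizers then fix $O$, and hence so does $\Mod(\Sigma_{g,1})$.

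If $\rho(\alpha)$ has smaller order, then the image of $\rho$ is finite cyclic (Lemma \ref{lem:kernel}). A generator is conjugate to a rotation or a reflection, so it has a fixed point.
\end{proof}

\para{Relation to earlier work}
The two reductions above are due to Chen and Salter. The use of the two centralizers of an element of order $6$ goes back to \cite[Section 2]{Chen}. Our Lemma \ref{lem:twist} is a condensed form of a computation made there, which reappears as the genus $2$ case of \cite{CS}.

What is new is the passage from that computation to Theorem \ref{thm:main}. The proof in \cite{CS} uses one family of models for each residue of $g$ modulo $3$ and another model for $g=3$. It then runs an induction over convex subsurfaces, with separate arguments for $g=2$, $g=3$ and $g\ge4$. Al Beaini, Chen and Tshishiku \cite{ACT} prove an analogous statement in certain genera, using an equivariant connected sum as a model and the same kind of induction. Here we choose $\alpha$ so that the genus $2$ computation can be made unchanged in every genus, and so that $\alpha^3$ exchanges two halves of the surface. The computation produces one Dehn twist, and $C(\alpha^3)$ then supplies all of the standard generators at once (Lemma \ref{lem:half}).

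Section \ref{sec:models} constructs $\alpha$, Section \ref{sec:hexagon} finds the twist, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:kernel} treats the degenerate case of Theorem \ref{thm:plane}. We write $T_c$ for the Dehn twist about a simple closed curve $c$, and refer to \cite{FM} for the basic properties of twists.

\section{Models}\label{sec:models}

We construct a symmetry $\alpha$ of $\Sigma_{g,1}$ whose cube is of the following kind.

\begin{defn}[Half-turn]
An orientation-preserving involution $\iota$ of a closed oriented surface $\Sigma$ is a \emph{half-turn} if there is a compact connected subsurface $F$, with one or two boundary circles, such that
\[
\Sigma=F\cup\iota(F),\qquad F\cap\iota(F)=\partial F,
\]
and $\iota$ preserves each circle of $\partial F$. We call $F$ a \emph{half}. Since $\iota$ exchanges the two sides of each boundary circle, it acts on that circle as a reflection.
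\end{defn}

\subsection{Two blocks}
Put $\zeta=e^{\pi i/3}$. The first block is the closed Riemann surface $X$ of genus $2$ given by $w^2=z^6+1$, with the symmetry
\[
(z,w)\mapsto(\zeta z,-w).
\]
Three of the six branch points of $z:X\to\CC\cup\{\infty\}$ lie in the upper half-plane, so the part of $X$ over $\{\Imag z\ge0\}\cup\{\infty\}$ is a one-holed torus. The cube of the symmetry covers $z\mapsto-z$, so it is a half-turn with this half. The two points over $\infty$ are distinguished by the values $\pm1$ of the invariant function $w/z^3$, so the symmetry fixes both. At each of them we use the local coordinate $t=-1/z$.

The second block is the torus $E=\CC/\Z[\zeta]$, with the symmetry $t\mapsto\zeta t$, which fixes $0$. Its cube $t\mapsto -t$ is a half-turn, with half the annulus $0\le\Imag t\le\sqrt3/4$.

Near each of these three fixed points, the symmetry is $t\mapsto\zeta^{\pm1}t$ and the half is $\{\Imag t\ge0\}$.

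\subsection{The model surface}
Arrange $\lfloor g/2\rfloor$ copies of $X$ in a row, followed by one copy of $E$ if $g$ is odd. Join each block to the next by a connected sum at the fixed points just described: remove small disks $|t|<r$ and $|t'|<r$, and identify their boundaries by $t'=-\bar t$. The result is $\Sigma_g$. The first block has an unused point over $\infty$, which we take to be $x$.

The gluing converts rotation by $\theta$ into rotation by $-\theta$. Keep the given symmetry on the first block, and on each later block replace the symmetry by its inverse if necessary. The symmetries then fit together to give a homeomorphism $\alpha$ with $\alpha(x)=x$ and $\alpha^6=1$.

Inverting a symmetry does not change its cube, and the gluing matches upper semicircles. So the halves of the blocks join by boundary connected sum into a connected subsurface $F$. It has one boundary circle if $g$ is even. If $g$ is odd it has two, one being the $\alpha^3$-invariant circle $\Imag t=\sqrt3/4$ in $E$. Hence \emph{$\alpha^3$ is a half-turn with half $F$}.

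\section{Sides and diameters}\label{sec:hexagon}

Let $\Gamma\le\Mod(\Sigma_{g,1})$ be the subgroup generated by $C(\alpha^2)$ and $C(\alpha^3)$. In this section we find a Dehn twist in $\Gamma$ supported in $F$. Everything takes place in the part of the first block over $|z|<2$, so the genus plays no role.

The branch points $v_k=e^{(2k-1)\pi i/6}$, for $k\in\Z/6\Z$, are the vertices of a regular hexagon (Figure \ref{fig:hexagon}). Let $c_k$ be the simple closed curve lying over the side $[v_k,v_{k+1}]$, let $d$ be the one lying over the diameter $[v_1,v_4]$, and put $T_k=T_{c_k}$. Then:
\begin{enumerate}
\item[(a)] $\alpha(c_k)=c_{k+1}$ and $\alpha^3(d)=d$;
\item[(b)] $c_k$ crosses each of $c_{k-1}$ and $c_{k+1}$ once, and is disjoint from the other three curves $c_j$;
\item[(c)] $c_1$ and $c_2$ lie in the interior of $F$. Since they cross once, $c_2$ does not separate $F$.
\end{enumerate}

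\begin{figure}[ht]
\begin{tikzpicture}[scale=1.7]
\fill[gray!15] (-1.6,0) rectangle (1.6,1.45);
\draw[gray] (-1.6,0)--(1.6,0);
\foreach \k in {1,...,6}{
  \draw[thick] ({60*\k-30}:1)--({60*\k+30}:1);
  \fill ({60*\k-30}:1) circle (1.1pt);
  \node at ({60*\k-30}:1.2) {\small $v_{\k}$};
  \node at ({60*\k+7}:1.04) {\small $c_{\k}$};
}
\draw[thick,blue] (30:1)--(210:1);
\draw[dashed,blue] (30:1)--(150:1);
\node[blue] at (-0.15,-0.3) {\small $d$};
\end{tikzpicture}
\caption{The images of the curves $c_k$ and $d$ in the $z$-plane. In this block, $F$ lies over the shaded half-plane.}
\label{fig:hexagon}
\end{figure}

\begin{lem}\label{lem:twist}
The twist $T_2$ belongs to $\Gamma$.
\end{lem}

\begin{proof}
By (a) and (b),
\[
A=T_1T_3T_5\in C(\alpha^2),\qquad B=T_3T_6\in C(\alpha^3),\qquad T_d\in C(\alpha^3).
\]
It suffices to find $\gamma\in\langle A,B\rangle$ with $\gamma(c_2)=d$ up to isotopy, since then $T_2=\gamma^{-1}T_d\gamma$.

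The twists $T_k^{\pm1}$ are lifts of the two half-twists about $[v_k,v_{k+1}]$ \cite[Section 9.4]{FM}. Up to isotopy relative to the vertices, one of the half-twists about $[v_1,v_2]$ carries $[v_2,v_3]$ to the dashed chord $[v_1,v_3]$. One of the half-twists about $[v_3,v_4]$ carries this chord to $[v_1,v_4]$. Hence $d=T_3^{\eta}T_1^{\varepsilon}(c_2)$ for some signs $\varepsilon,\eta\in\{\pm1\}$. Now $T_5$ and $T_6$ fix $c_2$, and the factors of $A$ commute with one another, as do those of $B$. Therefore
\[
A^{\varepsilon}B^{\eta-\varepsilon}(c_2)
=A^{\varepsilon}T_3^{\eta-\varepsilon}(c_2)
=T_3^{\eta}T_1^{\varepsilon}T_5^{\varepsilon}(c_2)
=d.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The standard generators}
Let $P$ be a planar disk with $g$ round holes centered on its horizontal axis and placed symmetrically about its vertical axis. Number the holes from left to right. Regard $\Sigma_{g,1}$ as the double of $P$ along $\partial P$, with $x$ the top point of the outer boundary (Figure \ref{fig:generators}). Let
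\begin{itemize}
\item $\ell_k$ be the boundary of the $k$th hole;
\item $m_k$ be the double of the vertical segment from the $k$th hole down to the outer boundary;
\item $n_k$, for $k<g$, be the double of the horizontal segment from the $k$th hole to the next.
\end{itemize}
These are the $3g-1$ \emph{Lickorish curves}. We use the classical fact that, for $g\ge2$, \emph{the twists about the Lickorish curves generate $\Mod(\Sigma_{g,1})$}. Indeed, the Humphries twists, about $m_1$, $m_2$ and all the $\ell_k$ and $n_k$, already generate the mapping class group of the complement of an open disk around $x$, and that group surjects onto $\Mod(\Sigma_{g,1})$. See \cite{Humphries,Johnson} or \cite[Section 4.4]{FM}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15]
\fill[gray!15] (0,1.5) arc (90:270:3.4 and 1.5) -- cycle;
\draw (0,0) ellipse (3.4 and 1.5);
\draw[dashed] (0,1.5)--(0,0.4);
\draw[thick,blue] (-2,-0.4)--(-2,-1.213);
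\draw[thick,blue] (0,-0.4)--(0,-1.5);
\draw[thick,blue] (2,-0.4)--(2,-1.213);
\draw[thick,blue] (-1.6,0)--(-0.4,0);
\draw[thick,blue] (0.4,0)--(1.6,0);
\foreach \k in {1,2,3}{
  \draw[thick,blue,fill=white] ({2*\k-4},0) circle (0.4);
  \node at ({2*\k-3.7},0.6) {\small $\ell_{\k}$};
  \node at ({2*\k-3.7},-0.8) {\small $m_{\k}$};
}
\node at (-1,0.2) {\small $n_1$};
\node at (1,0.2) {\small $n_2$};
\fill (0,1.5) circle (1.6pt);
\node at (0,1.75) {\small $x$};
\node at (-2.9,0) {\small $F_0$};
\end{tikzpicture}
\caption{The surface $P$ and the Lickorish curves for $g=3$.}
\label{fig:generators}
\end{figure}

Reflecting in the vertical axis and exchanging the two copies of $P$ defines a half-turn $\iota_0$ that fixes $x$ and permutes the Lickorish curves. Its half $F_0$ is the part of the double lying over the left side of $P$.

\begin{lem}\label{lem:half}
Let $g\ge2$, and let $\iota$ be a half-turn of $\Sigma_g$ fixing $x$, with half $F$. If $c$ is a simple closed curve in the interior of $F$ that does not separate $F$, then $C(\iota)$ and $T_c$ generate $\Mod(\Sigma_{g,1})$.
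\end{lem}

\begin{proof}
We first reduce to $(\iota,F)=(\iota_0,F_0)$. If $F$ has genus $h$ and $b\in\{1,2\}$ boundary circles, then $g=2h+b-1$. So $g$ determines $h$ and $b$, and $F$ is homeomorphic to $F_0$. Both involutions reflect each boundary circle, and both marked points are fixed points on the boundary. We can therefore choose an orientation-preserving homeomorphism $\psi:F\to F_0$ that matches the marked points and satisfies $\psi\iota=\iota_0\psi$ on $\partial F$. Extended by $\iota_0\psi\iota$ on $\iota(F)$, it conjugates $\iota$ to $\iota_0$.

It remains to show that $H=\langle C(\iota),T_c\rangle$ contains $T_e$ for every Lickorish curve $e$.

If $e$ meets $\partial F$, then $e$ is $n_{g/2}$, $\ell_{(g+1)/2}$ or $m_{(g+1)/2}$. Such a curve is $\iota$-invariant, so $T_e\in C(\iota)$.

If $e$ lies in the interior of $F$, then it does not separate $F$, because for $k\le g/2$ the curve $\ell_k\subset F$ crosses each of $m_k$ and $n_k$ once. By the classification of surfaces, there is a homeomorphism $f$ of $F$ that fixes $\partial F$ pointwise and takes $c$ to $e$. Extend it by $\iota f\iota$ on $\iota(F)$. The extension fixes $x$ and commutes with $\iota$, so $T_e=fT_cf^{-1}\in H$.

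If $e$ lies in the interior of $\iota(F)$, then $T_e=\iota T_{\iota(e)}\iota^{-1}\in H$ by the previous case.
\end{proof}

\subsection{Conclusion of the proof}
The involution $\alpha^3$ is a half-turn with half $F$, and $c_2$ does not separate $F$ by (c). By Lemma \ref{lem:twist}, $\Gamma$ contains $T_2$ as well as $C(\alpha^3)$. So $\Gamma=\Mod(\Sigma_{g,1})$ by Lemma \ref{lem:half}.

The curve $c_6$ crosses $c_1$ once and misses both $\alpha^2(c_1)=c_3$ and $\alpha^3(c_1)=c_4$. Thus $\alpha^2$ and $\alpha^3$ act nontrivially on $H_1(\Sigma_g;\Z/2\Z)$, and the mapping class $\alpha$ has order exactly $6$. A hyperelliptic involution acts by $-1$ on integral homology, hence trivially modulo $2$, so $\alpha^3$ is not hyperelliptic.\qed

\section{Actions with a kernel}\label{sec:kernel}

We finish with the lemma used in the degenerate case of Theorem \ref{thm:plane}. Theorem \ref{thm:section} does not need it: there $\rho(\alpha)$ induces $\alpha_*$ on the deck group, and so has order $6$. The argument is a standard one; compare \cite{LM}.

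\begin{lem}\label{lem:kernel}
Let $\rho$ be a homomorphism from $\Mod(\Sigma_{g,1})$ to any group. If $\rho(\alpha^2)=1$ or $\rho(\alpha^3)=1$, then the image of $\rho$ is finite cyclic.
\end{lem}

\begin{proof}
By (a), $\rho(T_1)$ equals $\rho(T_3)$ or $\rho(T_4)$. Since $T_1$ commutes with both $T_3$ and $T_4$, the elements $\rho(T_3)$ and $\rho(T_4)$ commute. The braid relation $T_3T_4T_3=T_4T_3T_4$ then gives $\rho(T_3)=\rho(T_4)$. Every pair of curves crossing once is the image of $(c_3,c_4)$ under a mapping class, so the twists about any such pair have the same image. The union of the Lickorish curves is connected, so all the Lickorish twists have the same image $\tau$, and $\tau$ generates the image of $\rho$.

A regular neighborhood of the chain of $2g$ curves $m_1,\ell_1,n_1,\dots,n_{g-1},\ell_g$ has complement a disk containing $x$. By the chain relation \cite[Section 4.4]{FM},
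\[
(T_{m_1}T_{\ell_1}T_{n_1}\cdots T_{n_{g-1}}T_{\ell_g})^{4g+2}
\]
is the twist about the boundary of that disk, which is trivial in $\Mod(\Sigma_{g,1})$. Hence $\tau^{2g(4g+2)}=1$.
\end{proof}

\end{document}
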